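\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the parameters of Jordan schemes\\ and association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The valencies, multiplicities and representations of a regular Jordan scheme satisfy orthogonality relations. We prove a converse. Every rational solution of the normalized relations whose valency proportions have a common prime power denominator is realized exactly by infinitely many Jordan schemes with two additional classes. It follows that every real symmetric solution is a limit of parameter sets of Jordan schemes in which the additional classes are negligible. The underlying special formally real Jordan algebra is arbitrary, and the schemes can be chosen proper whenever it is not associative. The theorem applies to association schemes as well. In particular, every orthogonal matrix with a zero corner and an otherwise positive first row and column is, up to an identity block of order two, a limit of normalized character tables.
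\end{abstract}

\section{Introduction}\label{intro}

Jordan schemes originate in the work of Shah \cite{S59} on experimental designs. They are defined like association schemes, with the Jordan product in place of the matrix product. The symmetrization of an association scheme is a Jordan scheme \cite{B04}, and Cameron \cite{C03} asked whether all symmetric Jordan schemes arise in this way. Muzychuk, Reichard and Klin \cite{KMR,MRK} showed that they do not, and called the exceptions {\it proper}. They also left open which simple Jordan algebras can be components of an adjacency algebra.

Several constructions have appeared since. Hanaki and Yoshikawa \cite{HY} found two schemes with spin factors of dimensions $5$ and $9$ as components. Muzychuk, Pech and Woldar \cite{MPW} classified thin Jordan schemes, Ohisa and Yanagisawa \cite{OY} determined their algebras, and Suda \cite{Su} gave a new family of rank five. The parameters in each of these constructions are very special.

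Behind all this work stands a general existence problem: which parameters can a Jordan scheme, or an association scheme, have? By parameters we mean the algebra, the position of the standard basis in it, the valencies and the multiplicities. These data are tied together by the orthogonality relations. We show that for symmetric schemes there is asymptotically no other restriction, provided that two classes of negligible valency may be added. This follows from an exact existence theorem, which covers non-symmetric schemes too. To our knowledge both results are new already for symmetric association schemes.

The proof uses several classical ideas. Filling in a sparse structure by Hadamard matrices or affine designs goes back to Goethals and Seidel \cite{GS}, Wallis \cite{W} and Fon-Der-Flaass \cite{FDF}, and it was applied to Jordan schemes in \cite{MRK}. Our sparse structures come from Wilson's theorems \cite{W72,W75}. The unbiased bases attached to quadratic forms are those of \cite{CS,CCKS}. Particular association schemes with the same kind of imprimitivity as ours were studied by Kharaghani and Suda \cite{KS}. The main new tool is Theorem~\ref{round}, which allows one to prescribe the entries of a matrix with vector entries, up to signs, subject only to a condition on second moments.

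The rest of this section contains the definitions and the main results. Section~\ref{basic} relates our normalized parameter sets to schemes. In Section~\ref{entries} we prove Theorem~\ref{round}. In Section~\ref{constr} we remove the signs and construct the schemes. Section~\ref{limits} deals with limits, and the Appendix supplies an approximation statement needed there.

\subsection{Notation and definitions}

We follow the notation of \cite{MRK}. The adjacency matrix of a relation $S\subseteq\Omega^2$ is $\und{S}$, the entrywise product of matrices is $A\circ B$, and $A\star B=\frac12(AB+BA)$. A {\it regular rainbow} is a partition of $\Omega^2$ into regular relations which contains the diagonal $1_\Omega$ and is closed under transposition. The valency of $S$ is $k_S$. A regular rainbow is a {\it Jordan scheme} if the real span of its adjacency matrices is $\star$-closed, and an {\it association scheme} if the span is closed under the matrix product. A symmetric Jordan scheme is {\it proper} if this span is not the set of all symmetric matrices of a coherent algebra.

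For a matrix $A$ of order $N$ put $\tau(A)=\tr(A)/N$. A {\it template} is a tuple $\BB=(B_1,\dots,B_d)$, $d\geq2$, of non-zero real matrices of the same order such that
\begin{equation}\label{templ}
B_1+\dots+B_d=I,\qquad \tau(B_aB_b^\top)=0\ \ (a\neq b),\qquad B_a^\top=B_{a^*}
\end{equation}
for some involution $a\mapsto a^*$ of the indices. Its {\it weights} are the numbers $p_a=\tau(B_a)=\tau(B_aB_a^\top)$. They are positive and their sum is $1$. The matrices $X_a=B_a-p_aI$ have zero trace and satisfy
\begin{equation}\label{cov}
\tau(X_aX_b^\top)=\delta_{ab}p_a-p_ap_b.
\end{equation}
A template is {\it rational} or {\it symmetric} if all its members are. It is {\it Jordan} or {\it associative} if its span $\bR\langle\BB\rangle$ is closed under the Jordan product or the matrix product, respectively.

Conditions \eqref{templ} are the orthogonality relations with the order of the scheme scaled out, see Proposition~\ref{nec}. They involve neither $(0,1)$-matrices nor integrality.

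Let $r,m,q\geq2$. Divide a set $\Omega$ of $n=rmq$ points into $r$ {\it parts}, and each part into $m$ {\it cells} of size $q$. Let $S_1$ consist of the pairs of distinct points in one cell, $S_2$ of the pairs in different cells of one part, and $R$ of the pairs in different parts. Let $U\leq\bR^\Omega$ be the space of vectors with zero sum on every cell. A {\it realization} of $\BB$ of {\it type} $(r,m,q)$ is a rainbow $\{1_\Omega,S_1,S_2,R_1,\dots,R_d\}$ with $R_a^\top=R_{a^*}$ such that
\begin{enumerate}
\item[(R1)] every point has exactly $qp_a$ neighbors in the relation $R_a$ in each cell outside its own part;
\item[(R2)] there are $\lambda>0$, an integer $k$ and an orthonormal basis of $U$ in which $\und{R}_a$ acts on $U$ as $\lambda X_a\otimes I_k$ for all $a$.
\end{enumerate}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\BB$ be a rational template, and let $q$ be a prime power such that all $qp_a$ are integers. Then $\BB$ has realizations of type $(r,m,q)$ with $r$ and $m$ both arbitrarily large. Moreover,
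\begin{enumerate}
\item[{\rm (a)}] if $\BB$ is Jordan, then they are Jordan schemes with adjacency algebra $\bR^3\oplus\bR\langle\BB\rangle$;
\item[{\rm (b)}] if $\BB$ is associative, then they are association schemes;
\item[{\rm (c)}] if $\BB$ is symmetric and Jordan, and its members do not all commute, then they can be chosen proper.
\end{enumerate}
\end{theorem}

The arithmetic assumptions disappear in the limit. Let $\cJ$ be a finite-dimensional special formally real Jordan algebra. By the Jordan--von Neumann--Wigner theorem \cite{FK}, it is a direct sum of spin factors and of algebras of Hermitian matrices over $\bR$, $\bC$ or ${\mathbb H}$. By a {\it trace} on $\cJ$ we mean a combination $\tau$ of the usual traces of the simple summands, with positive coefficients and with $\tau(1)=1$. The span of a symmetric Jordan template, with the normalized matrix trace, is such a pair $(\cJ,\tau)$, see \cite[Proposition III.4.1]{FK}.

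\begin{theorem}\label{dense}
Let $\cJ$ be a special formally real Jordan algebra of dimension $d\geq2$ with a trace $\tau$. Let $b_1,\dots,b_d$ be a basis such that $\sum b_a=1$ and $\tau(b_a\star b_c)=0$ for $a\neq c$, and put $p_a=\tau(b_a)$. Then there is a sequence of symmetric Jordan schemes $\{1_\Omega,S_1,S_2,R_1,\dots,R_d\}$ of orders $n\to\infty$, each with an embedding $\varphi$ of $\cJ$ into its adjacency algebra, such that this algebra is $\bR^3\oplus\varphi(\cJ)$ and
$$
\frac{k_{R_a}}{n}\to p_a,\qquad
\frac{\tr\varphi(x)}{n}\to\tau(x)\ \ (x\in\cJ),\qquad
\frac{\varphi^{-1}\big(\varphi(1)\und{R}_a\big)}{\sqrt n}\to b_a-p_a1.
$$
The schemes are association schemes if $\cJ$ is associative, and are proper otherwise.
\end{theorem}

Thus the relative valencies, the relative multiplicities and the action of the basic matrices may all be prescribed at once.

Consider now a symmetric association scheme of order $n$ with valencies $k_a$, multiplicities $m_j$ and character table $(P_{ja})$. Its {\it normalized character table} is the matrix with entries $P_{ja}\sqrt{m_j/(nk_a)}$. This matrix is orthogonal \cite{BI}, its row and column of index $0$ are positive, and its corner entry is $n^{-1/2}$.

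\begin{cor}\label{tables}
Let $T=(T_{ja})_{0\leq j,a\leq d}$, $d\geq2$, be a real orthogonal matrix with $T_{00}=0$ and $T_{0a},T_{j0}>0$ for $a,j\geq1$. Then $T\oplus I_2$ is a limit of normalized character tables of symmetric association schemes.
\end{cor}

All the schemes we construct are imprimitive, and their orders are very large. We make no claim about existence for a prescribed order.

\section{Basic facts about templates}\label{basic}

We first check that every scheme of rank at least three has a template.

\begin{prop}\label{nec}
Let $\{1_\Omega,C_1,\dots,C_d\}$, $d\geq2$, be a regular rainbow of order $n$. Put $p_a=k_{C_a}/(n-1)$, and let $A_a$ be the restriction of $\und{C}_a$ to the space of vectors with zero sum, written in an orthonormal basis. Then the matrices
$$
B_a=p_aI+n^{-1/2}(A_a+p_aI)
$$
form a template with weights $p_a$. It is Jordan for a Jordan scheme and associative for an association scheme.
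\end{prop}
\begin{proof}
We have $\sum A_a=-I$, so $\sum B_a=I$. Further, $\tr A_a=-k_{C_a}$ and $\tr(A_aA_b^\top)=\delta_{ab}nk_{C_a}-k_{C_a}k_{C_b}$. Dividing by $n-1$, we see that the matrices $X_a=n^{-1/2}(A_a+p_aI)$ have zero trace and satisfy \eqref{cov}. Hence $\tau(B_aB_b^\top)=\delta_{ab}p_a$. Finally, the $B_a$ and the $A_a$ have the same span.
\end{proof}

\begin{prop}\label{alg}
The adjacency matrices of a realization of $\BB$ span the space
$$
\bR E_0\oplus\bR E_1\oplus\bR E_2\oplus\big(\bR\langle\BB\rangle\otimes I_k\big),
$$
where the last summand acts on $U$, and $E_0,E_1,E_2$ are non-zero, mutually orthogonal projections whose sum is the projection onto $U^\perp$. Moreover,
\begin{equation}\label{par}
k_{R_a}=p_an\Big(1-\frac1r\Big),\qquad \dim U=n\Big(1-\frac1q\Big),\qquad \lambda^2=n\,\frac{1-1/r}{1-1/q}.
\end{equation}
\end{prop}
\begin{proof}
Let $E_0$, $E_0+E_1$ and $E_0+E_1+E_2$ be the orthogonal projections onto the vectors which are constant on $\Omega$, on every part and on every cell, respectively. Let $E$ be the projection onto $U$. Then $I,\und{S}_1,\und{S}_2,\und{R}$ span the same space as $E_0,E_1,E_2,E$, and $\und{R}E=0$.

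By (R1), the matrix $Y_a=\und{R}_a-p_a\und{R}$ has zero row and column sums between any two cells. So $Y_a$ vanishes on $U^\perp$, and by (R2) it acts on $U$ as $\lambda X_a\otimes I_k$. This proves the first claim.

The first two formulae of \eqref{par} are clear. The sum of the squares of the entries of $Y_a$ is $p_a(1-p_a)n^2(1-1/r)$. By \eqref{cov} it also equals $\lambda^2p_a(1-p_a)\dim U$, which gives the third formula.
\end{proof}

In particular, a Jordan or associative template and the type determine all intersection numbers of a realization.

\medskip
\noindent{\bf Remark.} The additional classes in Theorem~\ref{dense} cannot be dropped altogether. Suppose that a symmetric Jordan scheme of order $n$ has adjacency algebra $\bR\oplus\cJ$, where $\cJ$ is simple of degree $e\geq2$. The primitive idempotents of $\cJ$ have matrix rank $(n-1)/e$, so the multiplicities of the eigenvalues of $A_a$ are divisible by this number. The eigenvalues are algebraic integers, and therefore it divides every valency $-\tr A_a$. This forces $\dim\cJ\leq e$, which is false.

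\section{Matrices with prescribed entries}\label{entries}

Let $V$ be a finite-dimensional vector space over $\Q$ with a linear involution $v\mapsto v^*$. A {\it $V$-matrix} is a square matrix $M$ with entries in $V$ such that $M_{yx}=M_{xy}^*$. A $V$-matrix $M'$ is a {\it multiple} of $M$ with {\it scale} $c>0$ if
$$
M'=c\,O^\top(M\oplus\dots\oplus M)\,O
$$
for some real orthogonal matrix $O$; the product is computed in $V\otimes\bR$. A multiple of a multiple is a multiple. So is a direct sum of multiples with the same scale.

The {\it moment} of $M$ is $\sigma(M)=\sum_{x,y}M_{xy}\otimes M_{xy}$. For linear forms $\xi,\eta$ on $V$ we have $(\xi\otimes\eta)(\sigma(M))=\tr\big(\xi(M)\eta(M)^\top\big)$. Hence the moment determines the span of the entries, and passing to a multiple changes it by a positive factor only.

We call a matrix {\it $(r,h)$-partite} if it consists of $r\times r$ blocks of order $h$ and its diagonal blocks are zero. This section is devoted to the following result.

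\begin{theorem}\label{round}
Let $M$ be a non-zero $V$-matrix with zero trace. Let $D=D^*$ be a finite multiset of non-zero vectors such that $\sum_{v\in D}v\otimes v=c\,\sigma(M)$ for some $c>0$. Then $M$ has $(r,h)$-partite multiples, with $r$ and $h$ both arbitrarily large, in which every entry outside the diagonal blocks lies in $D\cup(-D)$ and every element of $D$ occurs up to sign.
\end{theorem}

\subsection{Three operations on matrices}

We use the following known facts.
\begin{enumerate}
\item[(F1)] Every positive integer has arbitrarily large multiples which are orders of Hadamard matrices. Indeed, $\ell+1$ is such an order for every prime $\ell\equiv3\pmod4$ \cite{P}, and Dirichlet's theorem applies.
\item[(F2)] (Wilson \cite{W72}) Fix $N$ and $e$. Let $\ell\equiv1\pmod e$ be a sufficiently large prime, and assign to each pair $1\leq x<y\leq N$ a coset of the subgroup of index $e$ in $\F_\ell^\times$. Then there are $a_1,\dots,a_N\in\F_\ell$ such that every difference $a_y-a_x$ lies in its assigned coset.
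\item[(F3)] (Wilson \cite{W75}) Fix $\ell\geq2$. A Steiner system $S(2,\ell,r)$ exists for all sufficiently large $r$ such that $\ell-1$ divides $r-1$ and $\ell(\ell-1)$ divides $r(r-1)$.
\end{enumerate}

Suppose that a $V$-matrix is divided into blocks of order $h$, and let $H$ be a Hadamard matrix of that order. Replacing every block $A$ by $H^\top AH$ gives a multiple with scale $h$, which we call the {\it Hadamard transform}. It turns a block with a single non-zero entry $v$ into a block all of whose entries are $\pm v$.

\begin{prop}\label{diag}
A $V$-matrix $M$ with zero trace has a multiple with zero diagonal whose entries are integer combinations of those of $M$ and include, up to sign, every off-diagonal entry of $M$.
\end{prop}
\begin{proof}
By (F1), after taking several copies of $M$ we may assume that its order $h$ is the order of a Hadamard matrix. Let $e_1,\dots,e_h$ be the standard basis of $G=\Z_3^h$. Define a matrix indexed by $G\times\{1,\dots,h\}$ whose $((g,x),(g',y))$-entry is $M_{xy}$ if $g-e_x=g'-e_y$, and is $0$ otherwise. It is a direct sum of $|G|$ copies of $M$.

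Divide it into blocks according to $g$. The differences $e_x-e_y$, $x\neq y$, are distinct, so an off-diagonal block has at most one non-zero entry. Every diagonal block is ${\rm diag}(M_{11},\dots,M_{hh})$. Hence all diagonal entries of the Hadamard transform equal $\tr M=0$, and the transform has the required properties.
\end{proof}

The next statement controls the group generated by the entries.

\begin{prop}\label{lattice}
Let $M$ be a $V$-matrix with zero trace whose entries span $V\neq0$. Let $L=L^*$ be a finitely generated subgroup which spans $V$. Then $M$ has a multiple with zero diagonal whose entries generate $L$.
\end{prop}
\begin{proof}
By Proposition~\ref{diag} we may assume that $M$ has zero diagonal. Fix a finite set of non-zero generators of $L$. After multiplying $M$ by a suitable large integer, its entries lie in $L$, and each generator is a rational combination of entries in which the absolute values of the coefficients add up to at most $1$. Let $k$ be a common denominator of all these coefficients. For a generator $v$ we then have
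$$
kv=\sum_{i=1}^t\epsilon_iM_{x_iy_i},\qquad \epsilon_i=\pm1,\quad x_i\neq y_i,\quad t\leq k.
$$

Let $M'$ be the direct sum of $4k-t$ copies of $M$. We define two column vectors $z,z'$. In the $i$-th copy, $i\leq t$, the vector $z$ has the entry $1$ at $x_i$ and $z'$ has the entry $\epsilon_i$ at $y_i$. In each of the next $2k-t$ copies $z$ has a single entry $1$, and in each of the last $2k-t$ copies $z'$ has a single entry $1$. All other entries are zero. For the matrix $Z=(z\ z')$ we obtain
$$
Z^\top Z=2kI_2,\qquad Z^\top M'Z=k\begin{pmatrix}0&v\\ v^*&0\end{pmatrix}.
$$
So $O=I-ZZ^\top/k$ is symmetric and orthogonal, and
$$
k\,OM'O=kM'-ZZ^\top M'-M'ZZ^\top+z{z'}^\top v+z'z^\top v^*.
$$
All entries of this matrix lie in $L$. Take an index $x$ with $z_x=1$ in a copy on which $z'$ vanishes, and an index $y$ with $z'_y=1$ in a copy on which $z$ vanishes. Only the fourth term contributes to the $(x,y)$-entry, so this entry is $v$.

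The multiples obtained for the various generators have the same scale $k$. It remains to apply Proposition~\ref{diag} to their direct sum.
\end{proof}

For $0\neq v\in V$ let $[v]$ denote the class $\{\pm v,\pm v^*\}$. We work with finite formal rational combinations of these classes and put $[0]=0$. The {\it content} of a $V$-matrix $M$ with zero diagonal is
$$
\nu(M)=\sum_{x<y}[M_{xy}].
$$
The third operation aligns the entries of two multiples in a prescribed way.

\begin{prop}\label{glue}
Let $M$ be a non-zero $V$-matrix with zero diagonal. Let $(v_i,v_i')$, $0\leq i<t$, be pairs of vectors, possibly zero, with $\sum[v_i]=\sum[v_i']=\nu(M)$. Then there are $r$ and $h$, both arbitrarily large, and $(r,h)$-partite multiples $P,P'$ of $M$ with scale $h$ which have the following property. The edges of the complete graph $K_r$ can be oriented and labeled by $0,\dots,t-1$, each label being used equally often, so that in the block of an arc with label $i$ all entries of $P$ are $\pm v_i$ and all entries of $P'$ are $\pm v_i'$.
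\end{prop}
\begin{proof}
Let $N$ be the order of $M$. Take a large prime $\ell\equiv2t+1\pmod{4t}$ and a primitive root $\omega$, and put $C_i=\omega^i\langle\omega^{2t}\rangle$. Since $(\ell-1)/(2t)$ is odd, $-C_i=C_{i+t}$. Give the arc $(\alpha,\beta)$ the label $i$ if $\beta-\alpha\in C_i$ and $0\leq i<t$. This orients and labels the complete graph on $\F_\ell$, and all labels occur equally often.

Since $\sum[v_i]=\nu(M)$, we can list the unordered pairs carrying non-zero entries of $M$ as $\{x_i,y_i\}$, where $i$ runs over the indices with $v_i\neq0$ and $M_{x_iy_i}=\pm v_i$. By (F2) there are distinct $a_1,\dots,a_N\in\F_\ell$ with $a_{y_i}-a_{x_i}\in C_i$. Consider the injections
$$
x\mapsto\gamma a_x+\delta,\qquad \gamma\in C_0,\quad \delta\in\F_\ell.
$$
They map $(x_i,y_i)$ exactly once onto each arc with label $i$, and onto no other arc. Every element of $\F_\ell$ is an image $N|C_0|$ times.

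By (F1) and (F3) there are arbitrarily large multiples $\varrho$ of $\ell$ such that $h=N|C_0|\varrho$ is the order of a Hadamard matrix and an $S(2,\ell,r)$ exists for $r=\varrho(\ell-1)+1$. Identify each line of this Steiner system with $\F_\ell$. This orients and labels $K_r$.

Form the direct sum of copies of $M$, one for each line and each injection, and group its indices according to their images among the $r$ points. Every point lies on $\varrho$ lines, so the resulting matrix is $(r,h)$-partite. The block of an arc with label $i$ is zero if $v_i=0$, and otherwise it has a single non-zero entry $\pm v_i$. Let $P$ be the Hadamard transform.

The construction applies to the vectors $v_i'$ with the same $\ell$, the same $h$ and the same labeled Steiner system. Only the elements $a_x$ change. This gives $P'$.
\end{proof}

\subsection{Proof of Theorem~\ref{round}}

Let $\cK$ be the set of all combinations $c\,\nu(M')$, where $c$ is a positive rational number and $M'$ is a multiple of $M$ with zero diagonal. We show that $\cK$ is closed under the parallelogram law.

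\begin{prop}\label{move}
Let $\gamma$ be a non-negative combination of classes, let $c>0$ be rational and let $v,w\in V$. Then
$$
\gamma+2c\,([v]+[w])\in\cK\iff\gamma+c\,([v+w]+[v-w])\in\cK.
$$
\end{prop}
\begin{proof}
Suppose that the left-hand combination lies in $\cK$. Multiplying $\gamma$ and $c$ by a common factor, and taking several copies of a matrix, we may assume that $c$ is an integer, that $\gamma=2\sum_j[u_j]$, and that $\sum_j[u_j]+c([v]+[w])$ is the content of a multiple $M'$ of $M$.

Apply Proposition~\ref{glue} to $M'$ and to the list consisting of the pairs $(u_j,0)$ and $(0,u_j)$ and of $c$ copies of each of $(v,w)$ and $(w,v)$. The matrices $P,P'$ have the same order and the same scale, so
$$
\begin{pmatrix}P+P'&P-P'\\ P-P'&P+P'\end{pmatrix}
=\begin{pmatrix}I&I\\ I&-I\end{pmatrix}
\begin{pmatrix}P&0\\ 0&P'\end{pmatrix}
\begin{pmatrix}I&I\\ I&-I\end{pmatrix}
$$
is a multiple of $M$ with zero diagonal. At a position with label $i$ the entries of $P+P'$ and $P-P'$ are $\pm(v_i+v_i')$ and $\pm(v_i-v_i')$ in some order, whatever the signs in $P$ and $P'$ are. Hence the content of the new matrix is proportional to
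$$
\sum_i\big([v_i+v_i']+[v_i-v_i']\big)=2\gamma+2c\,([v+w]+[v-w]).
$$
This proves the implication from left to right.

For the converse write $\gamma=\sum c_u[u]$ and put $\gamma'=\sum c_u[2u]$. The implication just proved allows us to replace $c([v+w]+[v-w])$ by $\frac c2([2v]+[2w])$. Applied to the pairs $(u,u)$, it also allows us to replace $\gamma$ by $\frac14\gamma'$. Thus $\gamma'+2c([2v]+[2w])\in\cK$. Dividing the corresponding matrix by $2$ finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{round}.}
The entries of $M$ and the elements of $D$ span the same subspace, which we may take to be $V$. Let $L$ be the group generated by $D$. By Proposition~\ref{lattice} we may assume that $M$ has zero diagonal and that its entries generate $L$. Put $\nu=\nu(M)$. By the assumption on the moments there is a positive rational $c'$ such that
$$
\sum_{x<y}Q(M_{xy})=c'\sum_{v\in D}Q(v)
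$$
for every $*$-invariant quadratic form $Q$ on $V$. Put $\nu'=c'\sum_{v\in D}[v]$. We claim that $\nu'\in\cK$.

Work in the space spanned by the classes of vectors of $L$, and put
$$
\rho(v,w)=[v+w]+[v-w]-2[v]-2[w],\qquad v,w\in L.
$$
A linear form on this space which vanishes on all $\rho(v,w)$ is a $*$-invariant function $L\to\Q$ satisfying the parallelogram law. By the argument of Jordan and von Neumann \cite{JN}, such a function is a quadratic form. It therefore vanishes on $\nu'-\nu$. Consequently
\begin{equation}\label{rel}
\nu'-\nu=\sum_{i=1}^sc_i\,\rho(v_i,w_i)
\end{equation}
for some $c_i\in\Q$ and $v_i,w_i\in L$. Let $\Sigma$ be the finite set of classes of the non-zero vectors among $v_i,w_i,v_i\pm w_i$.

We have to carry out these exchanges without creating negative coefficients. For non-negative combinations write $\alpha\sim\beta$ if $\beta$ is obtained from $\alpha$ by finitely many exchanges, in either direction, of the two combinations in Proposition~\ref{move}. This equivalence is compatible with addition, and $\cK$ is a union of its classes.

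If $[v]$ and $[w]$ have positive coefficients, then an exchange with small $c$ adds $[v\pm w]$ to the support and removes nothing from it. The vectors in the support of $\nu$ generate $L$, and the same holds for $\nu'$. Hence there are $\mu\sim\nu$ and $\mu'\sim\nu'$ whose supports both contain $\Sigma$.

By \eqref{rel}, we have $\gamma+\nu\sim\gamma+\nu'$ for every non-negative $\gamma$ whose coefficients on $\Sigma$ are large enough. If $k$ is large, this applies to $\gamma=i\mu+j\mu'$ for all non-negative integers $i,j$ with $i+j=k$. Since $\gamma\sim i\nu+j\nu'$, we get
$$
(i+1)\nu+j\nu'\sim i\nu+(j+1)\nu'\qquad(i+j=k).
$$
Thus $(k+1)\nu\sim(k+1)\nu'$, and $\nu'\in\cK$.

So $M$ has a multiple with zero diagonal whose non-zero entries are, up to signs, exactly the elements of $D$. Apply Proposition~\ref{glue} to it, with $v_i=v_i'\neq0$ for all $i$. The matrix $P$ is as required.\hfill$\square$

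\section{A construction of schemes based on quadratic forms}\label{constr}

Theorem~\ref{round} gives no control over the signs, and the negative of a coloring is not a coloring. We shall convert the signs into translations of $\F_q$ by means of Gauss sums. Throughout this section $\psi$ is a non-trivial additive character of $\F_q$. A quadratic form is called non-degenerate if its polar bilinear form is.

\begin{prop}\label{forms}
Let signs $\epsilon_{xy}=\epsilon_{yx}=\pm1$ be given for all distinct $x,y\in\{1,\dots,N\}$. Then for some $e$ there are quadratic forms $Q_1,\dots,Q_N$ on $\F_q^e$ such that, for $x\neq y$, the form $Q_y-Q_x$ is non-degenerate and
$$
\sum_{z\in\F_q^e}\psi\big(Q_y(z)-Q_x(z)\big)=\epsilon_{xy}\,q^{e/2}\qquad\mbox{for all }\psi.
$$
\end{prop}
\begin{proof}
If all signs are positive, take $e=0$. Under orthogonal sums of forms the signs multiply. So it suffices to treat the case in which $\epsilon_{12}$ is the only negative sign.

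Take a finite extension $K$ of $\F_q$ with $|K|\geq N$, an irreducible polynomial $s^2+bs+c$ over $K$, and distinct elements $\gamma_3,\dots,\gamma_N\in K\setminus\{0,b\}$. On $K^2$ define
$$
Q_1=0,\qquad Q_2=s^2+bst+ct^2,\qquad Q_x=s^2+\gamma_xst\quad(x\geq3).
$$
Let $\psi'$ be a non-trivial additive character of $K$. The form $Q_2$ is the norm form of the quadratic extension of $K$. It is non-degenerate and takes every non-zero value $|K|+1$ times, so the sum of $\psi'(\pm Q_2)$ over $K^2$ is $-|K|$. The other differences are, up to sign,
$$
s(s+\gamma_xt),\qquad t\big((\gamma_x-b)s-ct\big),\qquad(\gamma_x-\gamma_y)st.
$$
Each is a product of two independent linear forms. So it is non-degenerate and its character sum is $|K|$. Now compose all the forms with the trace from $K$ to $\F_q$.
\end{proof}

Let $W$ be a finite-dimensional rational vector space with an involution. From now on $V$ is the space of functions $f:\F_q\to W$ with $\sum_gf(g)=0$, and $f^*(g)=f(-g)^*$. For $f\in V$ put
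$$
f^\psi=\sum_{g}f(g)\psi(g)\in W\otimes\bC,
$$
and for a $V$-matrix $P$ put $P^\psi=(P_{xy}^\psi)$. Unitary similarity of matrices over $W\otimes\bC$ means simultaneous unitary similarity of their coordinate matrices.

\begin{prop}\label{signs}
Let $P$ be an $(r,h)$-partite $V$-matrix. For $x,y$ in different parts write $P_{xy}=\epsilon_{xy}f_{xy}$ with $\epsilon_{xy}=\epsilon_{yx}=\pm1$. Then for some $e$ there is an $(r,hq^e)$-partite $V$-matrix $\widetilde P$, indexed by the pairs $(x,u)$ with $u\in\F_q^e$, such that
\begin{enumerate}
\item[{\rm (a)}] $\widetilde P_{(x,u),(y,u')}$ is a translate of $f_{xy}$ whenever $x,y$ lie in different parts;
\item[{\rm (b)}] $\widetilde P^\psi$ is unitarily similar to $q^{e/2}P^\psi\otimes I_{q^e}$ for every $\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose the signs inside the parts arbitrarily, and take the forms $Q_x$ of Proposition~\ref{forms}. Let $x\neq y$ and $u,u'\in\F_q^e$. Since $Q=Q_y-Q_x$ is non-degenerate, there are unique $z_0\in\F_q^e$ and $t=t(x,u,y,u')\in\F_q$ such that
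$$
Q(z)+(u'-u)\cdot z=Q(z-z_0)+t\qquad\mbox{for all }z.
$$
Interchanging $(x,u)$ and $(y,u')$ changes the sign of $t$. For $x,y$ in different parts put
$$
\widetilde P_{(x,u),(y,u')}(g)=f_{xy}(g-t),
$$
and let the remaining entries be zero. Since $f_{yx}=f_{xy}^*$, this is a $V$-matrix, and (a) holds.

Fix $\psi$. The matrices $T_x$ with entries $(T_x)_{zu}=q^{-e/2}\psi(Q_x(z)+u\cdot z)$ are unitary. By the choice of the forms,
$$
(T_x^{-1}T_y)_{uu'}=q^{-e/2}\epsilon_{xy}\,\psi(t)\qquad(x\neq y).
$$
For $x,y$ in different parts the $((x,u),(y,u'))$-entry of $\widetilde P^\psi$ is $\psi(t)f_{xy}^\psi$. So for all $x,y$ the $(x,y)$-block of $\widetilde P^\psi$ equals $q^{e/2}P_{xy}^\psi\,T_x^{-1}T_y$. Thus $\bigoplus_xT_x$ provides the similarity in (b).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
We first construct a realization, and then modify the construction to make it proper.

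\medskip
\noindent{\bf The initial matrix.}
Let $W=\Q^d$, with standard basis $e_1,\dots,e_d$ and involution $e_a^*=e_{a^*}$. The matrices $X_1,\dots,X_d$ are the coordinates of a non-zero $W$-matrix $X$ with zero trace. By Proposition~\ref{diag} it has a multiple $X'$ with zero diagonal, of order $N$, say.

Define $\Delta:\F_q\to\Q$ by $\Delta(0)=1-1/q$ and $\Delta(g)=-1/q$ for $g\neq0$. Then
\begin{equation}\label{conv}
\sum_{t\in\F_q}\Delta(g-t)\Delta(g'-t)=\Delta(g-g').
\end{equation}
For $s\in\F_q^N$ let $M_s$ be the $V$-matrix with entries
$$
(M_s)_{xy}(g)=\Delta(g-s_y+s_x)\,X'_{xy},
$$
and put $M=\bigoplus_sM_s$. This matrix has zero diagonal. The entries of $M_s^\psi$ are $\psi(s_y-s_x)X'_{xy}$, so $M^\psi$ is unitarily similar to a direct sum of copies of $X'$.

Use the numbers $f(g)_a$ as coordinates of $f\in V$. For $x\neq y$ the difference $s_y-s_x$ takes all values equally often. By \eqref{conv}, the $((g,a),(g',b))$-coordinate of $\sigma(M)$ is therefore a fixed positive multiple of
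\begin{equation}\label{mom}
\frac{q}{q-1}\,\Delta(g-g')\,\tau(X_aX_b^\top).
\end{equation}

\medskip
\noindent{\bf The set of entries.}
A {\it coloring} is a map $\kappa:\F_q\to\{1,\dots,d\}$ which takes each value $a$ exactly $qp_a$ times. Put $f_\kappa(g)=e_{\kappa(g)}-\sum_ap_ae_a$, and let $D$ be the set of all $f_\kappa$. It consists of non-zero vectors of $V$, and it is invariant under $*$ and under translations.

The mean of $f(g)_af(g')_b$ over $D$ is $\delta_{ab}p_a-p_ap_b$ if $g=g'$. By symmetry the mean is the same for all $g'\neq g$, and its sum over all $g'$ is zero. In view of \eqref{cov}, it is equal to \eqref{mom} in all cases. So $M$ and $D$ satisfy the assumptions of Theorem~\ref{round}.

\medskip
\noindent{\bf The realization.}
Apply Theorem~\ref{round}, and then Proposition~\ref{signs} with $f_{xy}\in D$. We obtain an $(r,m)$-partite $V$-matrix $\widetilde P$, with $r$ and $m$ as large as we wish, all of whose entries outside the diagonal blocks lie in $D$. Each $\widetilde P^\psi$ is unitarily similar to a direct sum of copies of $\lambda X$, where $\lambda>0$ does not depend on $\psi$.

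Let $\Lambda$ be the index set of $\widetilde P$, and put $\Omega=\Lambda\times\F_q$. The cells are the sets $\{\alpha\}\times\F_q$, and the parts are inherited from $\widetilde P$. If $\widetilde P_{\alpha\beta}=f_\kappa$, we put the pair $((\alpha,g),(\beta,g'))$ into $R_{\kappa(g'-g)}$. Then (R1) holds, and $R_a^\top=R_{a^*}$ because $\widetilde P_{\beta\alpha}=\widetilde P_{\alpha\beta}^*$.

The matrix $Y_a=\und{R}_a-p_a\und{R}$ has the entries
\begin{equation}\label{dev}
(Y_a)_{(\alpha,g),(\beta,g')}=\widetilde P_{\alpha\beta}(g'-g)_a.
\end{equation}
The space $U\otimes\bC$ is the orthogonal sum of the spaces $\bC^\Lambda\otimes\psi$, and on each of them $Y_a$ acts as the $a$-th coordinate of $\widetilde P^\psi$. Hence the tuple $(Y_a|_U)_a$ is unitarily similar to $(\lambda X_a\otimes I_k)_a$ for some $k$.

Both tuples are real, so they are similar by a real matrix $A$. Transposition permutes the two tuples in the same way, so $A^\top A$ commutes with the tuple on the domain of $A$. The orthogonal matrix $A(A^\top A)^{-1/2}$ therefore gives a similarity too. Since $\und{R}$ vanishes on $U$, this proves (R2). Parts (a) and (b) now follow from Proposition~\ref{alg}.

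\medskip
\noindent{\bf Proof of part (c).}
We prescribe the entries of a commutator as well, and then use the test of \cite[Lemma 4.1]{Su}. Number the matrices so that $X_0=X_1X_2-X_2X_1\neq0$. Enlarge $W$ by a basis vector $e_0$ with $e_0^*=-e_0$, and take $X_0$ as the new coordinate of $X$. Define $M$ as before. Its moment is given by \eqref{mom} for $0\leq a,b\leq d$. Since $X_0$ is skew-symmetric, $\tau(X_0X_a^\top)=0$ for $a\geq1$.

Choose a positive integer $j$ so large that the positive rational number
$$
\theta=\frac{q^2\,\tau(X_0X_0^\top)}{(q-1)j^2}
$$
is less than $1$. Replace $D$ by a multiset with two kinds of elements. A proportion $1-\theta$ of it is spread uniformly over the functions $f_\kappa$. A proportion $\theta$ is spread uniformly over the functions
$$
g\mapsto f_\kappa(g)\pm j\Delta(g-t)\,e_0,
$$
indexed by a coloring $\kappa$, a sign and an element $t\in\F_q$. This multiset is invariant under $*$ and under translations. The mean of $f(g)_0f(g')_a$ is zero for $a\geq1$. By \eqref{conv}, the mean of $f(g)_0f(g')_0$ is $\theta j^2\Delta(g-g')/q$. So all the means again agree with \eqref{mom}.

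The construction above now yields a realization together with a skew-symmetric matrix $Y_0$, defined by \eqref{dev}. This matrix vanishes on $U^\perp$, and on $U$ it corresponds to $\lambda X_0\otimes I_k$ under the same similarity. Hence $Y_1Y_2-Y_2Y_1=\lambda Y_0$.

Suppose that the scheme is the symmetrization of a coherent algebra $\cA$. Then $Y_0\in\cA$, so the symmetric matrix $Y_0\circ Y_0$ lies in the adjacency algebra of the scheme and is constant on $R_1$. On the other hand, by Theorem~\ref{round} both kinds of elements of $D$ occur in $\widetilde P$. So $Y_0$ is zero between some two cells of different parts, and it has no zero entry between some other two such cells. By (R1) the relation $R_1$ meets both of these blocks. This contradiction shows that the scheme is proper.\hfill$\square$

\section{Limits of parameter sets}\label{limits}

To deduce Theorem~\ref{dense} we approximate its data by templates to which Theorem~\ref{main} applies.

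\begin{prop}\label{approx}
Let $\cJ$, $\tau$ and $b_1,\dots,b_d$ be as in Theorem~\ref{dense}. There are a trace $\tau'$ and a basis $b_1',\dots,b_d'$, arbitrarily close to the given ones, and a faithful unital representation $\pi$ of $\cJ$ by real symmetric matrices with normalized trace $\tau'$, such that $\pi(b_1'),\dots,\pi(b_d')$ form a rational template with weights in $\Z[1/\ell]$ for some prime $\ell$.
\end{prop}
\begin{proof}
Each simple summand of $\cJ$ has a faithful unital representation by real symmetric matrices whose image is spanned by rational matrices. For Hermitian matrices use the regular representations of $\bR$, $\bC$ and ${\mathbb H}$. For a spin factor use anticommuting symmetric signed permutation matrices, obtained as Kronecker products of matrices of order two.

Let $\pi$ be a direct sum of these representations with positive multiplicities. By a suitable choice of the multiplicities its normalized trace $\tau'$ is as close to $\tau$ as we wish. We give $\cJ$ the inner product $\tau'(x\star y)$. The Gram--Schmidt process turns $(b_a)$ into an orthogonal basis $(u_a)$ close to it.

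There is also an orthogonal basis $w_1=1,w_2,\dots,w_d$ such that all $\pi(w_a)$ are rational and all $c_a=\tau'(w_a\star w_a)$ are integers. Here $c_1=1$. Some isometry of determinant $1$ maps every $w_a$ into $\bR u_a$. By Proposition~\ref{rot} (see the Appendix) it can be approximated by an isometry $g$ of determinant $1$ whose matrix in the basis $(w_a)$ has entries in $\Z[1/\ell]$.

Write $1=\sum x_a\,g(w_a)$ and put $b_a'=x_a\,g(w_a)$. The $x_a$ form the first column of $g^{-1}$, so they lie in $\Z[1/\ell]$. The element $b_a'$ is the $\tau'$-orthogonal projection of $1$ onto $\bR g(w_a)$, while $b_a$ is the $\tau$-orthogonal projection of $1$ onto $\bR b_a$. Hence $b_a'$ is close to $b_a$, and in particular it is non-zero. The matrices $\pi(b_a')$ are rational and pairwise orthogonal, and their sum is $I$. Their weights are $c_ax_a^2\in\Z[1/\ell]$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{dense}.}
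Take a sequence of templates from Proposition~\ref{approx} with $\tau'\to\tau$ and $b_a'\to b_a$. For each of them, every sufficiently large power of the corresponding prime $\ell$ can serve as $q$. So Theorem~\ref{main} provides realizations with $r,m,q\to\infty$.

If $\cJ$ is associative, then $\cJ=\bR^d$, the matrices $\pi(b_a')$ are diagonal, and the realizations are association schemes. Otherwise these matrices do not all commute, and we choose the realizations proper.

Let $\varphi(x)$ act as $\pi(x)\otimes I_k$ on $U$ and as zero on $U^\perp$. By Proposition~\ref{alg} the adjacency algebra is $\bR^3\oplus\varphi(\cJ)$, and
$$
\tr\varphi(x)=\tau'(x)\dim U,\qquad \varphi(1)\und{R}_a=\lambda\,\varphi\big(b_a'-\tau'(b_a')1\big).
$$
The three limits now follow from \eqref{par}.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{tables}.}
Take $\cJ=\bR^d$ with $\tau(x)=\sum_{j\geq1}T_{j0}^2\,x(j)$, and put
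$$
p_a=T_{0a}^2,\qquad b_a(j)=p_a+\frac{T_{0a}T_{ja}}{T_{j0}}\qquad(1\leq a,j\leq d).
$$
Since $T_{00}=0$, the orthogonality of the rows of $T$ gives $\sum b_a=1$, and that of the columns gives $\tau(b_ab_c)=\delta_{ac}p_a$. Consider the association schemes from the preceding proof. By Theorem~\ref{dense}, the submatrix of the normalized character table whose rows belong to $E_0$ and the characters of $\cJ$, and whose columns belong to $1_\Omega,R_1,\dots,R_d$, tends to $T$.

The relation $S_1$ has valency $q-1$, and this is its eigenvalue on the image of $E_2$, which has dimension $r(m-1)$. The relation $S_2$ has valency $q(m-1)$, and this is its eigenvalue on the image of $E_1$, which has dimension $r-1$. The corresponding normalized entries are
$$
\sqrt{(1-1/m)(1-1/q)}\qquad\mbox{and}\qquad\sqrt{(1-1/r)(1-1/m)}.
$$
Both tend to $1$. The table is orthogonal, so the other entries in their rows and columns tend to $0$.\hfill$\square$

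\medskip
\noindent{\bf Remark.} Every pair $(\cJ,\tau)$ with $\dim\cJ\geq2$ has bases as in Theorem~\ref{dense}: take any orthogonal basis with no member orthogonal to $1$, and project $1$ onto its lines. So $\bR^3\oplus\cJ$ is an adjacency algebra for every such $\cJ$, which in particular settles the question of \cite{MRK} about components. The symmetric part of a real coherent algebra is a sum of algebras of Hermitian matrices over $\bR$, $\bC$ or ${\mathbb H}$. Hence, if $\cJ$ has a spin factor of dimension $5$ or at least $7$ as a summand, then no improper scheme has the intersection numbers of our schemes.

\medskip
\noindent{\bf Remark.} Two questions are not settled here. One is whether Theorem~\ref{main} holds for arbitrary rational weights; the field structure on a cell is needed only for removing the signs. The other is whether one additional class would suffice in place of two.

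\section{Appendix}\label{appendix}

The following is a special case of strong approximation. We include a direct proof.

\begin{prop}\label{rot}
Let $c_1=1,c_2,\dots,c_d$ be positive integers, and let $G$ be the real special orthogonal group of the form $\sum c_ax_a^2$. There is a prime $\ell$ such that the matrices of $G$ with entries in $\Z[1/\ell]$ form a dense subgroup.
\end{prop}
\begin{proof}
Take a prime $\ell\equiv1\pmod{8c_2\cdots c_d}$ and fix $a\geq2$. By quadratic reciprocity $-c_a$ is a non-zero square modulo $\ell$. So in the order $\Z[\sqrt{-c_a}]$ we have $(\ell)={\mathfrak l}\,\overline{\mathfrak l}$, where ${\mathfrak l}$ and $\overline{\mathfrak l}$ are distinct invertible prime ideals. The class group of the order is finite, so ${\mathfrak l}^k=(\alpha)$ for some $k\geq1$.

The number $\zeta=\alpha/\overline\alpha=\alpha^2/\ell^k$ has modulus $1$. It is not a root of unity, because positive powers of ${\mathfrak l}$ and $\overline{\mathfrak l}$ are distinct. Multiplication of $x_1+x_a\sqrt{-c_a}$ by $\zeta$ is thus a rotation of infinite order in the $(x_1,x_a)$-plane, and its matrix has entries in $\Z[1/\ell]$.

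Hence the closure of our subgroup contains all rotations of the planes $(x_1,x_a)$. Conjugating them by quarter turns of these planes gives the rotations of all coordinate planes, and these generate $G$.
\end{proof}

\end{document}
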